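\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\CI}{\mathbb C_\infty}
\newcommand{\Kb}{\bar K}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pit}{\tilde\pi}
\newcommand{\mot}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\hd}[1]{\partial_t^{(#1)}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\cs}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\res}{\operatorname{res}_{t=\theta}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\val}{val}
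\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Quot}{Quot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Periods of arbitrary $t$-modules as special values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maurischat showed that the periods of a uniformizable abelian $t$-module are special values of a rigid analytic trivialization. We treat $t$-modules over $\overline{\FF_q(\theta)}$ without either hypothesis. Their periods and logarithms are always special values of solutions of Frobenius difference equations, and all algebraic relations between them come from relations between the functions. The transcendence degree of the special values is the dimension of the closure of a Galois orbit. We determine exactly when a rigid analytic trivialization suffices; in general it does not. Conversely, we show that up to powers of the Carlitz period, the coordinates of periods are precisely the numbers having a $q$-regular expansion.
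\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The usual first step in proving that periods of $t$-modules are algebraically independent is to write them as values of functions satisfying a difference equation. The model case is the Carlitz period
\[ \pit=\theta(-\theta)^{1/(q-1)}\prod_{i\ge1}\bigl(1-t/\theta^{q^i}\bigr)^{-1}\Big|_{t=\theta}. \]
Throughout, $\CI$ is the completed algebraic closure of $\FF_q\ls{1/\theta}$, with $|\theta|=q$. We let $K\subset\CI$ be a finite extension of $\FF_q(\theta)$, and $\Ks\subset\Kb\subset \CI$ its separable and algebraic closures. The Tate algebra $\TT=\CI\cs t$ consists of the power series converging for $|t|\le1$. It carries the twists $\tau$ and $\sigma=\tau^{-1}$ and the hyperdifferential operators,
\[ \tau\Bigl(\sum x_it^i\Bigr)=\sum x_i^qt^i,\qquad \hd j\Bigl(\sum x_it^i\Bigr)=\sum\binom ij x_it^{i-j}. \]
For a matrix $X$ of any shape, the \emph{prolongation} $\rho_{[l]}(X)$ is the upper triangular block matrix $(\hd{j-i}X)_{0\le i\le j\le l}$, see \cite{Mau18}.

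The reason for this first step is the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}, in the form given to it in \cite[proof of Thm.~5.2.2]{Pap}.

\begin{thm}\label{thm:abp}
Suppose that $\Phi\in\Mat_{r\times r}(\Kb[t])$ has determinant $c(t-\theta)^a$ with $c\in\Kb^\times$, $a\geq 1$, and that $\Psi\in\GL_r(\TT)$ satisfies $\sigma(\Psi)=\Psi\Phi$. Then $\Psi$ is entire, and each algebraic relation over $\Kb$ between the entries of $\Psi(\theta)$ lifts to a relation over $\Kb[t]$ between the entries of $\Psi$.
\end{thm}

Such a $\Psi$ is called a rigid analytic trivialization. The main theorem of Maurischat's paper \cite{Mau} concerns a \emph{uniformizable abelian} $t$-module over $K$. It says that, in suitable coordinates, the coordinates of a basis of the period lattice are entries of a matrix $\Psi(\theta)^{-1}$, where $\Psi$ is a prolongation. Namoijam and Papanikolas \cite{NP} extended this to logarithms, quasi-logarithms and their hyperderivatives, using Anderson's exponentiation theorem (see \cite{HJ}). Maurischat and Namoijam \cite{MN} recently computed the resulting transcendence degrees for periods when the Galois image is open. These results keep both hypotheses. The motives and Tate modules of non-abelian $t$-modules are studied in \cite{Mau24}, where the Galois image is shown to lie in the motivic Galois group if the module is uniformizable.

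Here we drop both hypotheses. The square matrix $\Psi$ then has to be replaced by a rectangular one, and Theorem \ref{thm:abp} by the following statement.

\begin{thm}\label{thm:lifting}
Let $\Phi\in\GL_r(\Kb(t))$ have no poles in the closed unit disc, and let $\Phi$ and $\Phi^{-1}$ have no poles at the points $\theta^{1/q^i}$, $i\ge1$. Let $\psi\in\TT^r$ satisfy $\sigma(\psi)=\Phi\psi$. Then $\psi$ is meromorphic on $\CI$ and holomorphic at $\theta$. Each algebraic relation over $\Kb$ between the entries of $\psi(\theta)$ lifts to a relation over $\Kb[t]$ between the entries of $\psi$, and
\[ \trdeg_{\Kb}\Kb(\psi(\theta))=\trdeg_{\Kb(t)}\Kb(t)(\psi). \]
\end{thm}

This is close to Chang's refinement \cite{Cha} of the criterion, which assumes $\det\Phi(0)\neq0$, and to Fernandes' theorem \cite{Fer} on Mahler functions. Chang's assumption can fail for non-abelian $t$-modules (Example \ref{ex:neither}), so we give a proof. It is short and needs no auxiliary function.

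To state our result, let $E$ be a $t$-module with period lattice $\Lambda$ and $t$-motive $\mot$. The \emph{rank} of $E$ is the dimension of $\Kb(t)\otimes_{\Kb[t]}\mot$, which is finite. We write $E_\Lambda$ for the smallest sub-$t$-module containing the torsion points $\exp_E(d\phi_t^{-i}\lambda)$, $\lambda\in\Lambda$, $i\ge1$. For each prime $\pp$ of $\FF_q[t]$, the lattice $\Lambda$ embeds into the Tate module $T_\pp(E)$.

\begin{mainthm}[see Thms.~\ref{thm:special}, \ref{thm:orbit} and \ref{thm:range}]
Let $E$ be any $t$-module over $K$. Let $r$ be its rank, let $(d\phi_t-\theta)^n=0$, and let $\lambda_1,\dots,\lambda_s$ be a basis of $\Lambda$.
\begin{enumerate}
\item There is $R\in\Mat_{r\times s}(\TT)$ such that, for each $l\geq0$, the entries of $\rho_{[l]}(R)$ form a vector $\psi$ as in Theorem \ref{thm:lifting}, and such that, in suitable coordinates on $E$, every non-zero coordinate of $\lambda_1,\dots,\lambda_s$ is an entry of $\rho_{[n-1]}(R)(\theta)$.
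\item The transcendence degree of $\Kb\bigl(\rho_{[l]}(R)(\theta)\bigr)$ over $\Kb$ is the dimension of the Zariski closure of the set of $l$-jets of the $\Gal(\Ks/K)$-orbit of $(\lambda_1,\dots,\lambda_s)$ in $T_\pp(E)^s$. This holds for all $l$ and all $\pp$ outside a finite set, which is empty if $E$ is abelian.
\item The coordinates of the periods of $E$ are all $\Kb$-linear combinations of entries of matrices $\Psi(\theta)^{-1}$, with $\Psi$ as in Theorem \ref{thm:abp}, if and only if $E_\Lambda$ maps onto a uniformizable abelian $t$-module of the same rank as $E_\Lambda$.
\end{enumerate}
\end{mainthm}

We prove the first two parts for logarithms of algebraic points as well. Part 2 is an analogue of Grothendieck's period conjecture, with an orbit in place of the motivic Galois group. For uniformizable abelian modules it amounts to Papanikolas' theorem \cite{Pap} together with the Zariski density of the Galois image, for which see the work of Stalder \cite{Sta}, following Tamagawa. We do not compute the orbit closure in general. The exceptional primes cannot be avoided (Example \ref{ex:neither}).

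Part 3 gives the exact range in which the matrices used in \cite{Mau} suffice. They can fail as soon as one of the two hypotheses is dropped, already in dimension two (Examples \ref{ex:nonabelian} and \ref{ex:nonunif}).

Admitting all $t$-modules also gives a converse. A sequence $(a_m)_{m\ge0}$ in a Noetherian ring is \emph{$q$-regular} \cite{AS} if its subsequences $(a_{q^km+j})_{m\geq0}$, for $k\ge0$ and $0\le j<q^k$, span a finitely generated module. By Christol's theorem \cite{Chr}, a number $\sum a_m\theta^{-m}$ with $a_m\in\FF_q$ is algebraic exactly when $(a_m)$ is $q$-regular. Periods are obtained by allowing digits in $\FF_q[\theta]$.

\begin{thm}[see Thm.~\ref{thm:converse}, which also covers finite extensions]\label{thm:christol}
Let $x\in\FF_q\ls{1/\theta}$. Then $\pit^ax$ is a coordinate of a period of a $t$-module over $\Kb$ for some $a\in\ZZ$ if and only if
\[ x=\pit^{(q-1)b}\sum_{m\ge0}a_m\theta^{-m} \]
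for some $b\in\ZZ$ and some $q$-regular sequence $(a_m)$ in $\FF_q[\theta]$.
\end{thm}

Our main tool is to expand functions of $t$ in a uniformizer of the coefficient field and to apply Cartier operators to this expansion. The idea of regarding such expansions as Mahler functions is due to Denis \cite{Den}; see \cite{Est} for all Carlitz logarithms. The use of Cartier operators goes back to Christol, and Allouche \cite{All} used Christol's theorem to reprove the transcendence of $\pit$. The link between regular sequences and Mahler equations is Becker's \cite{Bec}. The step which yields Theorem \ref{thm:lifting} in general is Lemma \ref{lem:division}.

\section{Generalities}

\subsection{Base rings and operators}

We write $\norm{\cdot}$ for the Gauss norm on $\TT$, and $\cO$ for the localization of $\Kb[t]$ at $t-\theta$. The \emph{span} of a vector or matrix means the span of its entries. The twists commute with the $\hd j$, and $\rho_{[l]}(XY)=\rho_{[l]}(X)\rho_{[l]}(Y)$ by the Leibniz rule.

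For $c\in\Kb(t)$, the function $\tau^k(c)$ has a pole at $\theta$ exactly when $c$ has one at $\theta^{1/q^k}$. Hence
\begin{equation}\label{eq:eventually}
\tau^k(c)\in\cO\quad\text{for all large }k.
\end{equation}
For $a\in\Kb$ with $|a|>1$, put
\[ \omega_a=(-a)^{1/(q-1)}\prod_{i\ge0}\bigl(1-t/a^{q^i}\bigr)^{-1}\in\TT^\times,\qquad \omega=\omega_\theta. \]
Then $\tau(\omega_a)=(t-a)\omega_a$ and $\tau(\omega)(\theta)=-\pit$.

By a \emph{local field} we mean the closure $F\subset\CI$ of a finite extension of $\FF_q(\theta)$. We write $F=\FF_Q\ls z$ with $Q=q^e$, always with a uniformizer $z\in\Kb$. Then $F\cs t=\FF_Q[t]\ls z$, and $\tau^e$ acts on this ring by $z\mapsto z^Q$. If $y=\sum a_m(t)z^m$ is an entire function of $t$, then
\begin{equation}\label{eq:growth}
\max_{m\le X}\deg a_m=o(X).
\end{equation}
Indeed, if $t^i$ occurs in $a_m$, the coefficient of $t^i$ in $y$ has $z$-order at most $m$, and these orders grow faster than linearly in $i$.

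\begin{rem}\label{rem:echelon}
If an endomorphism of a field $L$ maps a subspace of $L^a$ into itself, then it fixes the reduced echelon basis of that subspace, because this basis is unique.
\end{rem}

\subsection{Basic objects and properties}

Let $E=(\GG_a^d,\phi)$ be a $t$-module over $\Kb$, given by
\[ \phi_t=\theta+N+A_1\tau+\dots+A_\ell\tau^\ell,\qquad d\phi_t=\theta+N,\qquad N^n=0,\qquad \ell\geq1. \]
Put $\Log(E)=\{u\in\CI^d\mid\exp_E(u)\in\Kb^d\}$. It contains the lattice $\Lambda=\ker\exp_E$, which is free of finite rank over $\FF_q[t]$. The Anderson generating function of $u$ is
\[ g_u=\sum_{i\ge0}\exp_E(d\phi_t^{-i-1}u)\,t^i\in\TT^d. \]
It satisfies $\phi_t(g_u)=tg_u+\exp_E(u)$, that is,
\begin{equation}\label{eq:agf}
(t-\theta-N)g_u=\sum_{i=1}^\ell A_i\tau^i(g_u)-\exp_E(u).
\end{equation}
Note that $(t-\theta)^n(t-\theta-N)^{-1}$ is a polynomial matrix. We use two facts from \cite{Mau} which hold for all $t$-modules.
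\begin{itemize}
\item[(G1)] The map $\lambda\mapsto g_\lambda$ is an isomorphism from $\Lambda$ onto $\{g\in\TT^d\mid\phi_t(g)=tg\}$ \cite[Thm.~3.6]{Mau}.
\item[(G2)] The polar part of $g_u$ at $\theta$ is $-\sum_{i<n}N^iu\,(t-\theta)^{-i-1}$. In particular $u=-\res g_u$. This is the computation in the proof of \cite[Prop.~3.8]{Mau}, which does not use $u\in\Lambda$.
\end{itemize}

The $t$-motive $\mot$ is the free $\Kb\{\tau\}$-module on the coordinate functions $\kappa=(\kappa_1,\dots,\kappa_d)^{\rm tr}$, with $t\cdot m=m\circ\phi_t$. Thus $(t-\theta-N)\kappa=\sum A_i\tau^i\kappa$. Let $\mot_0$ be the $\Kb[t]$-span of $\kappa,\dots,\tau^{\ell-1}\kappa$. Then
\begin{equation}\label{eq:M0}
(t-\theta)^n\mot_0\subseteq\tau\mot_0.
\end{equation}
In $\mot(t):=\Kb(t)\otimes_{\Kb[t]}\mot$, the span of $\mot_0$ is therefore contained in its image under $\tau$, and equal to it for dimension reasons. So $\mot_0$ spans $\mot(t)$, the rank $r=\dim\mot(t)$ is finite, and $\tau$ is bijective on $\mot(t)$; compare \cite{Mau24}.

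For $u\in\Log(E)$, the map $\mot\to\TT$, $m\mapsto m(g_u)$, is $\Kb\{\tau\}$-linear, and $(tm)(g_u)=t\,m(g_u)+m(\exp_Eu)$. Hence, for $c\in\Kb[t]$,
\begin{equation}\label{eq:linear}
(cm)(g_u)-c\cdot m(g_u)\in\Kb[t],\quad\text{and this difference is $0$ if }u\in\Lambda.
\end{equation}

\subsection{Further objects}

\begin{defn}
A column vector $f$ over $\TT$ is \emph{admissible} if $f=A\tau(f)$ for a square matrix $A$ over $\Kb(t)\cap\TT$. It is a \emph{Becker vector} if $A$ can be taken over $\Kb[t]$. A \emph{$\tau$-space} is the $\Kb(t)$-span of an admissible vector.
\end{defn}

A $\tau$-space $V$ satisfies $V\subseteq\tau V$, and hence $V=\tau V$. Block sums, Kronecker products and prolongations show that $V+V'$, $VV'$ and $\sum_{j\le l}\hd jV$ are $\tau$-spaces if $V$ and $V'$ are. By \eqref{eq:agf}, the vector $(1,g_u,\dots,\tau^{\ell-1}g_u)$ is admissible for $u\in\Log(E)$. For $u\in\Lambda$ the entry $1$ can be omitted.

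If $f$ is admissible and $\prod(t-a_i)$, with $|a_i|>1$, is a common denominator of $A$, then $f\prod\omega_{a_i}^{-1}$ is a Becker vector. So the following variant of \cite[Prop.~3.1.3]{ABP} shows that $\tau$-spaces consist of meromorphic functions on $\CI$.

\begin{lem}\label{lem:entire}
A Becker vector $h=A\tau(h)$ is entire and has coefficients in a local field.
\end{lem}

\begin{proof}
Let $c=\max(1,\norm A)$. Choose a vector $h_0$ over $\Kb[t]$ such that $y=h-h_0$ satisfies $\varepsilon:=c^{1/(q-1)}\norm y<1$. Then $b=y-A\tau(y)=A\tau(h_0)-h_0$ is a vector over $\Kb[t]$ with $\norm b\le\norm y$. Put $P_k=A\,\tau(A)\cdots\tau^{k-1}(A)$. Both $P_k\tau^k(y)$ and $P_k\tau^k(b)$ have norm at most $\varepsilon^{q^k}$. Hence $y=\sum_{k\ge0}P_k\tau^k(b)$. The $k$-th term has degree $O(k)$, and its coefficients lie in the field generated by those of $A$ and $b$.
\end{proof}

\section{The values of a $\tau$-space}

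\subsection{Cartier operators}

We first bring Becker vectors into a normal form.

\begin{lem}\label{lem:normal}
Let $Q=q^e$, let $z\in\Kb$ be transcendental over $\FF_q$, and let $L\subset\Kb$ be a finite separable extension of $\FF_Q(z)$. Let $h=A\tau(h)$ be a Becker vector with $A$ over $L[t]$. Then the $L[t]$-span $\sN$ of $h$ has an $\FF_Q(z)[t]$-basis $f$ such that $f=B\tau^e(f)$ with $B$ over $\FF_Q[z,t]$.
\end{lem}

\begin{proof}
The module $\sN$ is finitely generated and torsion free over $\FF_Q(z)[t]$, so it has a basis $f$. By iteration, $\sN$ lies in the $L[t]$-span of $\tau^e(h)$. By separability, $L^Q$ spans $L$ over $\FF_Q(z)$. Hence $f=B\tau^e(f)$ with $B$ over $\FF_Q(z)[t]$. Replacing $f$ by $f/\delta$, with $\delta\in\FF_Q[z]$, replaces $B$ by $\delta^{Q-1}B$. This allows us to clear denominators.
\end{proof}

On $\FF_Q[t]\ls z$ we have the Cartier operators
\[ C_{k,j}\Bigl(\sum_m a_mz^m\Bigr)=\sum_m a_{Q^km+j}z^m\qquad(0\le j<Q^k). \]
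They are $\FF_Q[t]$-linear and satisfy
\begin{equation}\label{eq:cartier}
y=\sum_{j}z^j\tau^{ek}(C_{k,j}y),\qquad C_{k,j}\bigl(y\,\tau^{ek}(y')\bigr)=C_{k,j}(y)\,y'.
\end{equation}
If $f=B\tau^e(f)$ as above, put $B_k=B\,\tau^e(B)\cdots\tau^{e(k-1)}(B)$. For a row vector $b$ over $\FF_Q[z,t]$ we get
\begin{equation}\label{eq:cartier-f}
C_{k,j}(bf)=C_{k,j}(bB_k)f,\qquad \deg_zB_k\le Q^k\deg_zB.
\end{equation}

\begin{lem}\label{lem:division}
Let $F=\FF_Q\ls z$ be a local field, and let $f$ be a vector over $F\cs t$ with $f=B\tau^e(f)$, $B$ over $\FF_Q[z,t]$. Let $g\in F\cs t$ be entire, and suppose that $Dg=bf$ with $0\ne D\in\FF_Q[z,t]$ and a row vector $b$ over $\FF_Q[z,t]$. Then for all large $k$ and all $j$, the series $C_{k,j}(g)$ lies in the span of $f$ over the ring $\FF_Q(z)\otimes_{\FF_Q}\FF_Q(t)$.
\end{lem}

\begin{proof}
We may assume $g\ne0$. Write $D=\sum_iD_it^i$ with $D_i\in\FF_Q[z]$, and put $\mu=\deg_zD+\deg_zb+\deg_zB$. Inside $\FF_Q(t)\ls z$, let $W$ be the $\FF_Q(t)$-span of $f,zf,\dots,z^\mu f$, and $W'$ that of $f,zf,\dots,z^{2\mu}f$.

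Put $y=C_{k,j}(g)$ and $T=t^{Q^k}$. As $D^{Q^k}=\tau^{ek}(\sum_iD_iT^i)$, equations \eqref{eq:cartier} and \eqref{eq:cartier-f} give
\begin{equation}\label{eq:inW}
\sum_iT^iD_iy=C_{k,j}\bigl(D^{Q^k}g\bigr)=C_{k,j}\bigl(D^{Q^k-1}bB_k\bigr)f\in W.
\end{equation}
We are going to separate the powers of $T$ in this relation.

As $W'$ has finite dimension, there is $n_0\geq0$ such that no non-zero element of $W'$ has $z$-order greater than $n_0$. We enlarge $n_0$ so that $f$ and $g$ have order at least $-n_0$. Then the same holds for $y$. For a series of order at least $-n_0$, let $\pi$ denote the vector of its coefficients at $z^{-n_0},\dots,z^{n_0}$. Choose finitely many linear forms $\eta$ with coefficients in $\FF_Q[t]$ whose common kernel is $\pi(W)$. None of these choices depends on $k$ or $j$.

The entries of $\pi(D_iy)$ are $\FF_Q$-linear combinations of coefficients of $g$ of index less than $(n_0+1)Q^k$. By \eqref{eq:growth}, all $\eta(\pi(D_iy))$ are therefore polynomials in $t$ of degree less than $Q^k$, once $k$ is large. By \eqref{eq:inW},
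\[ \sum_it^{iQ^k}\eta(\pi(D_iy))=0, \]
so each of these polynomials vanishes. Hence there are $w_i\in W$ such that $w_i-D_iy$ has order greater than $n_0$.

Fix $a$ with $D_a\neq0$. The series $D_aw_i-D_iw_a$ and $\sum_iT^i(w_i-D_iy)$ lie in $W'$ and have order greater than $n_0$, so they are zero. Thus
\[ D_a\sum_iT^iD_iy=\sum_iT^iD_aw_i=w_a\sum_iT^iD_i, \]
and $y=w_a/D_a$.
\end{proof}

\subsection{Lifting of relations}

For a $\tau$-space $V$, let $V_\theta$ be the $\cO$-module of those $g\in V$ which are holomorphic at $\theta$, and put
\[ \val(V)=\{g(\theta)\mid g\in V_\theta\}\subset\CI. \]

\begin{thm}\label{thm:key}
Let $f$ be any finite family spanning the $\tau$-space $V$. For all large $k$, the module $V_\theta$ is the $\cO$-span of $\tau^k(f)$.
\end{thm}

\begin{proof}
If $f'$ is a second such family, then $\tau^k(f)$ and $\tau^k(f')$ have the same $\cO$-span for large $k$, by \eqref{eq:eventually}. Taking $f'=\tau(f)$, we see that this span is eventually independent of $k$. Call it $V^\circ$.

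For large $k$, the function $\tau^k(\omega_a)\in\Kb(t)^\times\omega_a$ has neither a zero nor a pole at $\theta$. Replacing $V$ by $\omega_a^{-1}V$ therefore divides both $V_\theta$ and $V^\circ$ by $\tau^k(\omega_a)$. So we may assume that $V$ is spanned by a Becker vector $h=A\tau(h)$. Its twists are entire, whence $V^\circ\subseteq V_\theta$.

Let $g\in V_\theta$. After multiplying $g$ by a unit of $\cO$, we have $(t-\theta)^ag=b'h$ with a row vector $b'$ over $\Kb[t]$. Then $g$ is entire. Choose a local field $F=\FF_Q\ls z$ containing the coefficients of $h$, $A$ and $b'$, and hence those of $g$. Let $L\subset F$ be generated over $\FF_Q(z)$ by $\theta$ and the coefficients of $A$ and $b'$. It is finite and separable over $\FF_Q(z)$, because $F/\FF_Q(z)$ is separable.

Take $f$ from Lemma \ref{lem:normal}. Replacing $(t-\theta)^a$ by its norm to $\FF_Q(z)[t]$ and clearing denominators, we obtain a relation $Dg=bf$ as in Lemma \ref{lem:division}. Both $\FF_Q(z)$ and $\FF_Q(t)$ are contained in $\cO$. So that lemma and \eqref{eq:cartier} show that $g$ lies in the $\cO$-span of $\tau^{ek}(f)$ for all large $k$. Hence $g\in V^\circ$.
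\end{proof}

\begin{cor}\label{cor:val}
For $\tau$-spaces $V$ and $V'$ we have $\dim_{\Kb}\val(V)=\dim_{\Kb(t)}V$ and
\[ \val(V+V')=\val(V)+\val(V'),\qquad \val(VV')=\val(V)\val(V'). \]
If a sum of $\tau$-spaces $V_i$ is direct, then so is the sum of the $\val(V_i)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:key}, $V_\theta$ is free over $\cO$ of rank $\dim V$. The kernel of evaluation at $\theta$ is $(t-\theta)V_\theta$, which gives the dimension. The two formulas follow by applying the theorem to the union and to the products of spanning families. The last claim follows by counting dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
We have $\psi=\tau(\Phi)\tau(\psi)$, so $\psi$ is admissible. By hypothesis $\tau^k(\Phi)\in\GL_r(\cO)$ for all $k\ge1$. Hence the $\cO$-span of $\tau^k(\psi)$ is the same for all $k\ge0$. Let $V$ be spanned by the monomials in $\psi$ of degree at most $a$. By Theorem \ref{thm:key}, $V_\theta$ is the $\cO$-span of these monomials. In particular $\psi$ is holomorphic at $\theta$.

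Let $P$ be a polynomial over $\Kb$ of degree at most $a$ with $P(\psi(\theta))=0$. Then $P(\psi)/(t-\theta)\in V_\theta$, so $P(\psi)=(t-\theta)P_1(\psi)$ with $P_1$ over $\cO$. Multiplying $P-(t-\theta)P_1$ by a common denominator with value $1$ at $\theta$ gives the required lift. Finally, $\Kb(t)[\psi]$ and $\Kb[\psi(\theta)]$ have the same Hilbert function by Corollary \ref{cor:val}, and hence the same transcendence degree.
\end{proof}

\section{The system which specializes to the periods}

\begin{thm}\label{thm:special}
Let $E$ be a $t$-module over $\Kb$ of rank $r$. There are a vector $m\in\mot^r$ forming a basis of $\mot(t)$, a matrix $\Phi$ as in Theorem \ref{thm:lifting}, integers $0\le\alpha_i\le n$ and a linear change of coordinates on $E$ with the following property. For all $u\in\Log(E)$, the vector $\psi_u=m(g_u)\in\TT^r$ satisfies
\[ \sigma(\psi_u)=\Phi\psi_u+b_u,\qquad u=\Bigl(\bigl(\hd j\psi_{u,i}(\theta)\bigr)_{1\le i\le r,\ 0\le j<\alpha_i},0,\dots,0\Bigr)^{\rm tr}+c_u. \]
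Here $c_u\in\Kb^d$, and $b_u\in\Kb(t)^r$ has no poles in the closed unit disc or at the points $\theta^{1/q^i}$, $i\ge1$. If $u\in\Lambda$, then $b_u=0$ and $c_u=0$.
\end{thm}

\begin{proof}
Let $m'\in\mot_0^r$ lift a $\Kb[t]$-basis of $\mot_0$ modulo torsion. By \eqref{eq:M0}, there are a matrix $A$ over $\Kb[t]$ and a polynomial $\delta\ne0$ with
\[ \delta\cdot\bigl((t-\theta)^nm'-A\,\tau m'\bigr)=0\quad\text{in }\mot^r. \]
As $m'$ is a basis of $\mot(t)$, we have $\det A\ne0$. Choose $k\ge1$ such that $\delta\det A$ vanishes at no point $\theta^{1/q^i}$ with $i\ge k$. Put
\[ \Phi_0=(t-\theta)^{-n}A,\qquad m=\tau^km',\qquad\Phi=\tau^{k-1}(\Phi_0). \]
Then $\Phi$ is as in Theorem \ref{thm:lifting}. By \eqref{eq:linear}, the vector $b_u=\sigma(\psi_u)-\Phi\psi_u$ becomes polynomial after multiplication by $\tau^{k-1}(\delta\cdot(t-\theta)^n)$, and it vanishes for $u\in\Lambda$. It also lies in $\TT^r$. So it has the stated properties.

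In $\mot(t)$ we have $\tau m'=\tau(\Phi_0)\cdots\tau^{k-1}(\Phi_0)\,m$, and these matrices have entries in $\cO$. Thus the image of $\tau\mot_0$ lies in the $\cO$-span of $m$. Write $\kappa=Gm$ with $G\in\Mat_{d\times r}(\Kb(t))$. As $(t-d\phi_t)\kappa$ has entries in $\tau\mot_0$, the matrices $(t-d\phi_t)G$ and $(t-\theta)^nG$ have entries in $\cO$. By \eqref{eq:linear}, $g_u-G\psi_u$ lies in $\Kb(t)^d$ and vanishes for $u\in\Lambda$. So (G2) gives
\[ u=\mathcal R(\psi_u)+c_u,\qquad\text{where }\mathcal R(y)=-\res(Gy), \]
with $c_u\in\Kb^d$, and $c_u=0$ for $u\in\Lambda$.

We finish with elementary divisors, as in \cite[Sect.~5]{Mau}. The map $\mathcal R\colon\Kb[t]^r\to\Kb^d$ satisfies $\mathcal R(ty)=d\phi_t\mathcal R(y)$. So its kernel is a submodule containing $(t-\theta)^n\Kb[t]^r$. Choose $B\in\GL_r(\Kb[t])$ mapping this kernel onto $\bigoplus_i(t-\theta)^{\alpha_i}\Kb[t]$. Replace $m$, $G$ and $\Phi$ by $Bm$, $GB^{-1}$ and $\sigma(B)\Phi B^{-1}$. This replaces $\psi_u$ by $B\psi_u$ plus a polynomial vector, which is zero for $u\in\Lambda$. Everything shown so far remains true.

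Now $\mathcal R$ is the map $y\mapsto(\hd jy_i(\theta))_{j<\alpha_i}$ followed by a linear injection into $\Kb^d$. We choose coordinates in which this injection is the standard one. The description extends to all $y$ holomorphic at $\theta$, since both maps are $\CI$-linear and depend only on $y$ modulo $(t-\theta)^n$. It applies to $\psi_u$, because $(\psi_u,1)$ satisfies the hypotheses of Theorem \ref{thm:lifting}.
\end{proof}

For $u_1,\dots,u_s\in\Log(E)$ and $l\ge0$, consider the vector
\begin{equation}\label{eq:psi-l}
\psi^{[l]}=\bigl(1,\ \hd j\psi_{u_\nu}\bigr)_{0\le j\le l,\ 1\le\nu\le s}.
\end{equation}
It satisfies a block triangular system with diagonal blocks $1$ and $\Phi$, whose other blocks are hyperderivatives of $\Phi$ and of the $b_{u_\nu}$. So Theorem \ref{thm:lifting} applies to it. For periods, the matrix $R=(\psi_{\lambda_1},\dots,\psi_{\lambda_s})$ satisfies $\sigma(\rho_{[l]}(R))=\rho_{[l]}(\Phi)\rho_{[l]}(R)$. This proves part 1 of the Main Theorem.

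\section{The Galois orbit and the transcendence degree}

Let $E$ and the points $\exp_E(u_1),\dots,\exp_E(u_s)$ be defined over $K$. Let $\pp\in\FF_q[t]$ be monic irreducible of degree $e$. Fix a root $\zeta$ of $\pp$, and put $Q=q^e$ and $x=t-\zeta$. Expansion at $\zeta$ identifies $A_\pp=\varprojlim\FF_q[t]/\pp^a$ with $\FF_Q\ps x$.

We have $\TT/\pp^a=\CI[t]/\pp^a$. For $v\in K^d$, the equation $\phi_t(y)=ty+v$ in $(\CI[t]/\pp^a)^d$ is a system of polynomial equations over $K$ in the coefficients of $y$. Its Jacobian $d\phi_t-t$ is invertible, so all solutions are defined over $\Ks$. Hence $\Gal(\Ks/K)$ acts on the $\pp$-adic expansions of the $g_{u_\nu}$, and the differences $\gamma(g_{u_\nu})-g_{u_\nu}$ lie in
\[ T_\pp(E)=\bigl\{y\in\bigl(\varprojlim\Ks[t]/\pp^a\bigr)^d\ \big|\ \phi_t(y)=ty\bigr\}. \]
This is the usual Tate module (compare \cite{Mau24}). Indeed, the residue pairing identifies the solutions modulo $\pp^a$ with the $\FF_q[t]$-linear maps $\pp^{-a}\FF_q[t]/\FF_q[t]\to E(\Ks)$. In particular $T_\pp(E)$ is free of finite rank over $A_\pp$. The lattice embeds by $\lambda\mapsto g_\lambda$.

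Fix a basis of $T_\pp(E)$, and let $c(\gamma)$ be the coordinate vector of $(\gamma(g_{u_\nu})-g_{u_\nu})_\nu\in T_\pp(E)^s$. Let $X_l$ be the Zariski closure, over $\FF_Q\ls x$, of the set of \emph{$l$-jets}
\[ \bigl\{\bigl(c(\gamma),\hd1c(\gamma),\dots,\hd lc(\gamma)\bigr)\ \big|\ \gamma\in\Gal(\Ks/K)\bigr\}. \]
For periods, $X_l$ is a translate of the variety in the Main Theorem.

\begin{defn}
The prime $\pp$ is \emph{good} if there are $I\ge\ell$ and $\Delta\in\Kb[t]$ prime to $\pp$ such that the entries of $\Delta\,\tau^I\kappa$ lie in the $\Kb[t]$-span of $\kappa,\dots,\tau^{I-1}\kappa$.
\end{defn}

Twisting shows that the condition then holds for all larger $I$. As $\mot/\mot_0$ is a torsion module, all but finitely many primes are good. If $E$ is abelian, all primes are good.

\begin{thm}\label{thm:orbit}
For every good prime $\pp$ and all $l\geq0$, we have $\trdeg_{\Kb}\Kb\bigl(\psi^{[l]}(\theta)\bigr)=\dim X_l$.
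\end{thm}

The main step is a statement in the spirit of the Tate conjecture (compare \cite{Sta}). Its proof uses that Cartier operators contract degrees, as they do in Anderson's trace formula \cite{And00}.

\begin{lem}\label{lem:tate}
Assume $\zeta\in K$. Let $h=A\tau(h)$ be a Becker vector with $A$ over $K[t]$, and let $\sN$ be its $K[t]$-span. Suppose that $\Delta\,\tau(\sN)\subseteq\sN$ for some $\Delta\in K[t]$ prime to $\pp$. Then the map $K\ls x\otimes_{K[t]}\sN\to\CI\ls x$ is injective.
\end{lem}

\begin{proof}
Choose $z\in K$ such that $K/\FF_Q(z)$ is finite and separable, and take $f=B\tau^e(f)$ from Lemma \ref{lem:normal}. Since $K\ls x=K\otimes_{\FF_Q(z)}\FF_Q(z)\ls x$, it suffices to show that the space $Z$ of row vectors $c$ over $\FF_Q(z)\ls x$ with $cf=0$ is zero.

The norm of $\Delta\,\tau(\Delta)\cdots\tau^{e-1}(\Delta)$ to $\FF_Q(z)[t]$ multiplies $\tau^e(\sN)$ into $\sN$ and does not vanish at $\zeta$. So $\tau^e(f)=B'f$ with $B'$ over $\FF_Q(z)(t)$ and without pole at $\zeta$. As $f$ is a basis, $BB'=1$. Thus $B$ is invertible over $\FF_Q(z)\ps x$.

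The first formula of \eqref{eq:cartier} defines operators $C_{1,j}$ on $\FF_Q(z)$, and coefficientwise on $\FF_Q(z)\ls x$. We claim that $Z$ is stable under the maps $c\mapsto C_{1,j}(cB)$. If $cf=0$, then $\tau^e(c)B^{-1}f=0$. So the span of $\tau^e(Z)$ lies in $ZB$, and the two spaces are equal because they have the same dimension. For $c\in Z$ we can thus write $cB=\sum y_i\tau^e(c_i)$ with $c_i\in Z$, and then $C_{1,j}(cB)=\sum C_{1,j}(y_i)c_i\in Z$.

Suppose $Z\neq0$. Take $c\in Z$ with entries in $\FF_Q(z)\ps x$ and $c\not\equiv0\bmod x$. Fix $a\ge1$. After multiplying $c$ by an element of $\FF_Q[z]$, its reduction modulo $x^a$ is polynomial in $z$, of degree $\mu$ say. As $cB\not\equiv0\bmod x$, some $C_{1,j}(cB)$ is non-zero modulo $x$. Its reduction modulo $x^a$ has $z$-degree at most $(\mu+\beta)/Q$, where $\beta=\deg_zB$. Repeating this step, we reach $\mu\le\beta$.

So for every $a$, the set of row vectors $c$ over $\FF_Q[z,x]/(x^a)$ with
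\[ \deg_zc\le\beta,\qquad c\not\equiv0\bmod x,\qquad cf\equiv0\bmod x^a \]
is finite and non-empty. The inverse limit of these sets is therefore non-empty. Hence the entries of $f,zf,\dots,z^\beta f$ are linearly dependent over $\FF_Q\ps x$.

These entries lie in $F\cs x$ for a local field $F\supset\FF_Q$. Applied coefficientwise, a continuous $\FF_Q$-linear form on $F$ gives an $\FF_Q\ps x$-linear map $F\ps x\to\FF_Q\ps x$ sending $F\cs x$ into $\FF_Q[x]$. These maps separate points. So the relations over $\FF_Q\ps x$ are the solutions of a linear system with coefficients in $\FF_Q[x]$. Since this system has a non-zero solution, it has one over $\FF_Q[x]=\FF_Q[t]$. This contradicts the independence of $f$ over $\FF_Q(z)[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
We may replace $K$ by a finite extension. Indeed, $c(\gamma_0\gamma)=c(\gamma_0)+\gamma_0c(\gamma)$ shows that the old $X_l$ is a finite union of images of the new one under affine automorphisms. So let $K$ contain $\zeta$ and the coefficients of a relation showing that $\pp$ is good. For large $I$ put
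\[ f=\bigl(1,\ \hd j\tau^i(g_{u_\nu})\bigr)_{0\leq j\le l,\ 0\leq i<I,\ 1\leq\nu\le s}. \]
By \eqref{eq:linear}, $f$ and $\psi^{[l]}$ have the same $\Kb(t)$-span. By Theorem \ref{thm:lifting}, the number to be computed is therefore $\trdeg_{K(t)}K(t)(f)$.

By \eqref{eq:agf}, $f=A\tau(f)$ with $A$ over $K[t,(t-\theta)^{-1}]$. As $\pp$ is good, $\Delta^{l+1}\tau(f)$ has entries in the $K[t]$-span of $f$. So for large $a$, Lemma \ref{lem:tate} applies to all Kronecker powers of $\omega^{-a}f$. It follows that the polynomial relations of $f$ over $K\ls x$ are generated by those over $K(t)$. Hence our number equals $\trdeg_{K\ls x}K\ls x(f)$.

The entries of $f$ lie in $\LL=\Ks\ls x$, and the fixed field of $\Gal(\Ks/K)$ in $\LL$ is $K\ls x$. The ideal over $\LL$ of the Galois orbit of $f$ is Galois stable. By Remark \ref{rem:echelon}, it is generated by the polynomials over $K\ls x$ which vanish at $f$. So our number is the dimension of the Zariski closure of this orbit.

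Let $y_1,\dots,y_{r'}$ be the chosen basis of $T_\pp(E)$. Let $Y$ be the matrix over $\LL$ whose columns are the expansions at $\zeta$ of the vectors $(\tau^iy_\mu)_{0\le i<I}$. Up to the order of the entries, $\gamma(f)-f$ is obtained from the $l$-jet of $c(\gamma)$ by applying $s$ copies of $\rho_{[l]}(Y)$. If $Y$ is injective, the orbit closure is thus isomorphic to $X_l$ over $\LL$.

It remains to prove that $Y$ is injective for large $I$. The kernels decrease with $I$, so it suffices to show that
\[ Z=\Bigl\{a\in\LL^{r'}\ \Big|\ \sum_\mu a_\mu\tau^i(y_\mu)=0\text{ in }\LL^d\text{ for all }i\ge0\Bigr\} \]
is zero. If $a\in Z$, then $\tau^e(a)$ satisfies the equations with $i\ge e$. The twists of $\phi_t(y_\mu)=ty_\mu$ express each $\tau^i(y_\mu)$ in terms of higher twists, with coefficients independent of $\mu$. So $\tau^e(a)\in Z$, by descending induction on $i$.

If $Z\ne0$, then by Remark \ref{rem:echelon} it contains a vector $a\ne0$ over $\FF_Q\ps x=A_\pp$. All twists of $y=\sum a_\mu y_\mu\in T_\pp(E)$ then have expansion zero at $\zeta$. As $\tau$ permutes the roots of $\pp$ transitively, $y$ has expansion zero at every root. So $y=0$, a contradiction.
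\end{proof}

\begin{rem}
The proof also describes the relations themselves. The ideal of the Galois orbit of $\psi^{[l]}$ is generated by polynomials over $K[t]$, for $K$ large enough. The algebraic relations between the entries of $\psi^{[l]}(\theta)$ are exactly the specializations at $t=\theta$ of the polynomials over $\Kb[t]$ in the ideal which they generate over $\Kb(t)$. For $l=n-1$, this determines all relations between the coordinates of $u_1,\dots,u_s$.
\end{rem}

\section{The range of rigid analytic trivializations}

For a directed union $U$ of $\tau$-spaces $V$, let $\val(U)$ be the union of the $\val(V)$. The next proposition is reminiscent of Yu's sub-$t$-module theorem \cite{Yu}, which we do not use.

\begin{prop}\label{prop:descent}
Let $U$ be a directed union of $\tau$-spaces which is stable under all $\hd j$. Then the Laurent coefficients at $\theta$ of all elements of $U$ lie in $\val(U)$. For $\lambda\in\Lambda$, we have $\lambda\in\val(U)^d$ if and only if $g_\lambda\in U^d$.
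\end{prop}

\begin{proof}
The Laurent coefficients of $y\in U$ are the values $\hd j((t-\theta)^ay)(\theta)$ with $a$ large. This gives the first claim and, by (G2), one implication. By induction on the order of the pole, it also shows that every polar part with coefficients in $\val(U)$ is the polar part of an element of $U$.

Now let $\lambda\in\val(U)^d$. By (G2), there is $g'\in U^d$ such that $g_\lambda-g'$ is holomorphic at $\theta$. Let $V_\lambda$ be the $\tau$-space spanned by all $m(g_\lambda)$, $m\in\mot$, and let $V'\subseteq U$ be a $\tau$-space containing the entries of $g'$. By Theorem \ref{thm:key} for $V_\lambda+V'$, each entry of $g_\lambda$ is congruent modulo $U$ to an $\cO$-linear combination of functions $m(g_\lambda)$ with $m\in\tau\mot$.

Let $\sN$ be the image of $\mot$ in $(V_\lambda+U)/U$. We have just shown that the class of each $\kappa_j$ in $\sN/\tau\sN$ is killed by a polynomial prime to $t-\theta$. By \eqref{eq:M0} it is also killed by $(t-\theta)^n$. Hence $\sN=\tau\sN$.

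As $\Kb\{\tau\}$ is left and right Euclidean, a finitely generated module over it is the direct sum of a free module and a module of finite dimension over $\Kb$. So $\sN$ has finite dimension over $\Kb$. Being a $\Kb[t]$-submodule of a $\Kb(t)$-vector space, it is zero.
\end{proof}

Consider finite dimensional $\Kb(t)$-vector spaces with a bijective semilinear action of $\tau$. Such a space is \emph{rigid analytically trivial} if it has a $\tau$-invariant basis after extension of scalars to $\Quot(\TT)$. This property passes to direct sums and tensor products, and by Remark \ref{rem:echelon} to subquotients.

Let $E$ be abelian, and let $\Theta$ be the matrix of $\tau$ in a $\Kb[t]$-basis of $\mot$, so that $\det\Theta=c(t-\theta)^d$. By \cite[Thm.~4]{And}, the following are equivalent: $E$ is uniformizable; $\Lambda$ has rank $r$; there is $X\in\GL_r(\TT)$ with $\tau(X)=\Theta X$. We recall a standard consequence.

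\begin{lem}\label{lem:rat}
An abelian $t$-module is uniformizable if and only if $\mot(t)$ is rigid analytically trivial.
\end{lem}

\begin{proof}
One direction is clear. For the other, let $X\in\GL_r(\Quot(\TT))$ satisfy $\tau(X)=\Theta X$. As $\Theta\in\GL_r(\TT)$, the ideal of denominators of $X$ in $\TT$ is stable under $\tau$ and $\sigma$. It is generated by a unique monic polynomial $\delta$ with all zeros in the closed unit disc, so $\delta\in\FF_q[t]$. The columns of $\delta X$ are $r$ independent solutions in $\TT^r$. By \cite[Rem.~3.10]{Mau}, the module of such solutions is isomorphic to $\Lambda$.
\end{proof}

Let $\lambda_1,\dots,\lambda_s$ be a basis of $\Lambda$, and let $\mot_\Lambda$ be the image of
\[ \mot\to\TT^s,\qquad m\mapsto\bigl(m(g_{\lambda_1}),\dots,m(g_{\lambda_s})\bigr). \]
The $\Kb\{\tau\}$-torsion of $\mot_\Lambda$ has finite dimension over $\Kb$ and is stable under $t$, so it is zero. Hence $\mot_\Lambda$ is free over $\Kb\{\tau\}$ and is the motive of a sub-$t$-module of $E$. The kernel of the map consists of those $m$ which vanish at all points $\exp_E(d\phi_t^{-i}\lambda)$. So this sub-$t$-module is $E_\Lambda$.

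\begin{thm}\label{thm:range}
Let $S$ be the $\Kb$-span of all matrices $\Psi(\theta)^{-1}$ with $\Psi$ as in Theorem \ref{thm:abp}. For a $t$-module $E$ over $\Kb$, the following are equivalent.
\begin{enumerate}
\item $\Lambda\subseteq S^d$.
\item There is a surjective morphism from $E_\Lambda$ onto a uniformizable abelian $t$-module of the same rank as $E_\Lambda$.
\end{enumerate}
If $E$ is abelian, they hold if and only if $E_\Lambda$ is uniformizable.
\end{thm}

\begin{proof}
We may assume $\Lambda\neq0$. For $(\Phi,\Psi)$ as in Theorem \ref{thm:abp}, we have $\sigma(\Psi^{-1})=\Phi^{-1}\Psi^{-1}$. So $\Psi^{-1}$ spans a $\tau$-space $V_\Psi$, and all $\tau^k(\Psi^{-1})$ with $k\ge0$ have the same $\cO$-span. By Theorem \ref{thm:key}, $\val(V_\Psi)$ is the span of $\Psi(\theta)^{-1}$.

Block sums and prolongations show that the union $U$ of the $V_\Psi$ is directed and stable under the $\hd j$. We have $\val(U)=S$. By Proposition \ref{prop:descent}, condition 1 is therefore equivalent to $\mot_\Lambda\subseteq U^s$.

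Suppose that this holds. Then $\mot_\Lambda\subseteq V_\Psi^s$ for some $\Psi$. The matrix $X=\sigma(\Psi)^{-1}$ spans $V_\Psi$ and satisfies $\tau(X)=\Phi X$. So $V_\Psi$ is a quotient of a sum of copies of the space with $\tau$-matrix $\Phi$, and is rigid analytically trivial. Let $\sN$ be the $\Kb[t]$-span of $X$. Then $(t-\theta)^a\sN\subseteq\tau\sN\subseteq\sN$ for some $a$.

Put $\mot'=\mot_\Lambda\cap\sN^s$. This module is free of finite rank over both $\Kb[t]$ and $\Kb\{\tau\}$, and $\mot'(t)=\mot_\Lambda(t)\subseteq V_\Psi^s$. As $\tau$ is injective,
\[ \tau\mot'=\tau\mot_\Lambda\cap\tau\sN^s\supseteq(t-\theta)^{a+n}\mot'. \]
So $\mot'$ is the motive of an abelian $t$-module $E'$, which is uniformizable by Lemma \ref{lem:rat}. The inclusion $\mot'\subseteq\mot_\Lambda$ gives a surjection $E_\Lambda\to E'$. If $E$ is abelian, then so is $E_\Lambda$, and Lemma \ref{lem:rat} applies to $E_\Lambda$ itself.

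Conversely, assume condition 2. It gives a submodule $\mot'\subseteq\mot_\Lambda$ with $\mot'(t)=\mot_\Lambda(t)$, a $\Kb[t]$-basis $m'$ of $\mot'$ with $\tau m'=\Theta m'$, and $X\in\GL_{r'}(\TT)$ with $\tau(X)=\Theta X$. The pair $(\Theta,\tau(X)^{-1})$ is as in Theorem \ref{thm:abp}, so $X$ has entries in $U$. Regard $m'$ as an $r'\times s$ matrix over $\TT$. Then $X^{-1}m'$ is $\tau$-invariant, so it has entries in $\FF_q[t]$. Hence $\mot'$ and $\mot_\Lambda$ lie in $U^s$.
\end{proof}

\section{Special values as periods}

\begin{thm}\label{thm:converse}
Let $F=\FF_Q\ls z$ be a local field. For $x\in F$, the following are equivalent.
\begin{enumerate}
\item For all large $a$, the number $\pit^ax$ is a coordinate of a period of a $t$-module over $\Kb$.
\item For some $a\in\ZZ$ and some $t$-module $E$ over $\Kb$, the number $\pit^ax$ is a coordinate of an element of $\Log(E)$.
\item $x=\pit^ah_1(\theta)$ for some $a\in\ZZ$ and some entry $h_1$ of a Becker vector.
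\item $x=\pit^{(q-1)b}\sum_{m\ge-m_0}a_mz^m$, where $b\in\ZZ$, $m_0\geq0$, $a_m\in\FF_Q[\theta]$, and $(a_m)_{m\ge0}$ is $q$-regular.
\end{enumerate}
\end{thm}

For $z=1/\theta$, the terms with $m<0$ can be absorbed into $a_0$. This gives Theorem \ref{thm:christol}.

\begin{proof}
The entries of Becker vectors form a $\Kb[t]$-algebra which is stable under $\tau$ and contains $\omega^{-1}$. Their values at $\theta$ thus form a $\Kb$-algebra $\mathcal B$ containing $\pit^{-1}$. We also recall that $q$-regularity and $Q$-regularity are equivalent \cite{AS}. The implication $1\Rightarrow2$ is clear.

$2\Rightarrow3$. Let $u\in\Log(E)$ and $f=(1,\hd j\tau^ig_u)_{j<n,\,i<\ell}$. By \eqref{eq:agf}, $\omega^{-a}f$ is a Becker vector for large $a$. So $\tau(f)(\theta)$ has entries in $\pit^a\mathcal B$. By \eqref{eq:agf} again, the coordinates of
\[ u=-\hd{n-1}\bigl((t-\theta)^ng_u\bigr)(\theta) \]
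are $\Kb$-linear combinations of these entries.

$3\Rightarrow1$. Let $h=A\tau(h)$ be a Becker vector of length $r$, and let $a>\max(0,\deg_tA)$. Write $A=\sum_{i<a}P_i(t-\theta^q)^i$ with constant matrices $P_i$. Define a $t$-module on $(\GG_a^r)^a$ by
\[ \phi_t(x_0,\dots,x_{a-1})=\theta\cdot(x_0,\dots,x_{a-1})+\Bigl(x_1,\dots,x_{a-1},\sum_{i<a}P_i\tau(x_i)\Bigr). \]
The vector $y=\omega^ah$ satisfies $(t-\theta)^ay=A\tau(y)$. Hence $g=(y,(t-\theta)y,\dots,(t-\theta)^{a-1}y)$ satisfies $\phi_t(g)=tg$. By (G1) and (G2), $\pm\res g$ are periods. The last block of $\res g$ is $(-\pit)^ah(\theta)$.

$3\Rightarrow4$. As $\pit^{-1}\in\mathcal B$, we may assume that $q-1$ divides $a$. Then $h_1(\theta)\in F$.

We first arrange that $h=A\tau(h)$ is defined over $F$. The field $F_0=F\cap\Kb$ is algebraically closed in $F$, and $F/F_0$ is separable because $F/\FF_Q(z)$ is. So $F$ and $\Kb$ are linearly disjoint over $F_0$. By Lemma \ref{lem:entire}, there is a finite extension $L'/F_0$ such that $A$ is defined over $L'$ and $h$ over $FL'$. A basis $\beta_1=1,\beta_2,\dots$ of $L'/F_0$ is also a basis of $FL'/F$. Write $h=\sum\beta_jh^{[j]}$ with $h^{[j]}$ over $F\cs t$. Comparing coefficients in $h=\sum\beta_j^qA\tau(h^{[j]})$ shows that the $h^{[j]}$ together form a Becker vector with matrix over $F_0[t]$. Moreover $h_1(\theta)=h_1^{[1]}(\theta)$.

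So let $h$ and $A$ be defined over $F$. Take $f=B\tau^e(f)$ from Lemma \ref{lem:normal}. After dividing $f$ by a further element of $\FF_Q[z]$, we have $h_1=bf$ with $b$ over $\FF_Q[z,t]$. By \eqref{eq:cartier-f}, all $C_{k,j}(h_1)$ lie in the $\FF_Q[t]$-span of the vectors $z^if$ with $0\le i\le\deg_zb+\deg_zB$. So the coefficients of $h_1=\sum a_m(t)z^m$ with $m\geq0$ form a $Q$-regular sequence. By \eqref{eq:growth}, we may substitute $t=\theta$ term by term.

$4\Rightarrow3$. Choose finitely many generators, among them $(a_m)_{m\ge0}$, of the module spanned by the sequences $(a_{Q^km+j})_{m\ge0}$. Replace $\theta$ by $t$ in these sequences, and let $h$ be the vector of their generating series in $z$. By \eqref{eq:cartier}, $h=B\tau^e(h)$ with $B$ over $\FF_Q[z,t]$. So $(h,\tau h,\dots,\tau^{e-1}h)$ is a Becker vector, and $\sum_{m\ge0}a_mz^m\in\mathcal B$. The terms with $m<0$ lie in $\Kb\subseteq\mathcal B$.
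\end{proof}

\section{Examples}

Given polynomials $a_i=b_i+c_i(t-\theta^{q^i})\in\Kb[t]$ with $a_\ell\neq0$, consider the two-dimensional $t$-module
\[ \phi_t(x_0,x_1)=\Bigl(\theta x_0+x_1,\ \theta x_1+\sum_{i=1}^\ell\bigl(b_ix_0^{q^i}+c_ix_1^{q^i}\bigr)\Bigr). \]
By (G1), its periods correspond to the solutions $y\in\TT$ of
\begin{equation}\label{eq:example}
(t-\theta)^2y=\sum_{i=1}^\ell a_i\tau^i(y).
\end{equation}
The period belonging to $y$ is $-(\hd1w(\theta),w(\theta))$, where $w=(t-\theta)^2y$. The motive is generated by $\kappa_1$, subject to the relation \eqref{eq:example}. So the rank is $\ell$, and the module is abelian if $a_\ell$ is constant.

\begin{exmp}[uniformizable, not abelian]\label{ex:nonabelian}
Let $\ell=1$ and $a_1=t-\theta-1$. Then $y=\omega^2/\omega_{\theta+1}\in\TT^\times$ is a solution, and $w(\theta)=\pit^2/\omega_{\theta+1}(\theta)$.

The module is uniformizable. Indeed, for $v\in\CI^2$, the equation $\phi_t(g)=tg+v$ amounts to \eqref{eq:example} with a polynomial added. Writing the unknown as $yy'$ reduces it to an equation $y'-\tau(y')=y''$ with $y''\in\TT$, which is solvable in $\TT$. The coefficients of $g$ are then $t$-power division points of $v$ which tend to $0$. So almost all of them lie in the image of $\exp_E$, and hence so does $v$.

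We claim that \emph{$w(\theta)$ is transcendental over the field generated by the entries of all $\Psi(\theta)$ from Theorem \ref{thm:abp} and the coordinates of $\Log(E')$ for all abelian $t$-modules $E'$ over $\Kb$.}

Let $\mathcal A=\Kb[t][(t-\theta^{q^i})^{-1}\mid i\in\ZZ]$. Let $U$ be the union of the $\tau$-spaces spanned by a finitely generated $\mathcal A$-module $\sN$ with $\tau\sN=\sN$. This union is directed, and it is a ring stable under the $\hd j$. It contains the entries of all $\Psi$, and those of $g_u$ for $u\in\Log(E')$ with $E'$ abelian. By Corollary \ref{cor:val} and Proposition \ref{prop:descent}, $\val(U)$ is a ring containing all the numbers in question.

For a space $W$ with bijective $\tau$-action, let $\delta(W)$ be the sum of the orders of the determinant of a matrix of $\tau$ at the points $(\theta+1)^{q^i}$, $i\in\ZZ$. It does not depend on the basis. Let $V\subseteq U$ be one of the above $\tau$-spaces. Each subquotient of $V$ inherits an $\mathcal A$-lattice on which $\tau$ is bijective, so it has $\delta=0$. Hence $\delta(W)=-j\dim W$ for each subquotient $W$ of $w^jV$. The spaces $w^jV$ thus have no composition factors in common, and their sum is direct. By Corollary \ref{cor:val}, the sum of the spaces $w(\theta)^j\val(V)$ is direct. This proves the claim.
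\end{exmp}

In the next two examples, equation \eqref{eq:example} is
\begin{equation}\label{eq:example2}
(t-\theta)^2y=\theta^2\tau(y)+t\,\tau^2(y)+c\,\tau^5(y),\qquad c\in\FF_q[1/\theta].
\end{equation}
The right hand side divided by $(t-\theta)^2$ defines a contraction of $1+\theta^{-1}\FF_q[t]\ps{1/\theta}$. We let $y$ be its fixed point, and $\lambda\ne0$ the corresponding period.

\begin{exmp}[abelian, not uniformizable]\label{ex:nonunif}
Let $c=\theta^{-4q^3}$. Then $E$ is abelian of rank $5$. Let $y'\in\TT$ be a non-zero solution, with $\norm{y'}=q^\xi$. The base $q$ logarithms of the norms of the four terms of \eqref{eq:example2} are
\[ 2+\xi,\qquad2+q\xi,\qquad q^2\xi,\qquad q^5\xi-4q^3, \]
and their maximum is attained at least twice. The third term cannot attain it, because its reduction has larger degree in $t$ than the reductions of the others.

If $\xi<0$, the first term is the only maximal one, which is impossible. If $\xi>0$, the second and fourth must be equal, so $\xi=(4q^3+2)/(q^5-q)$. But then $q^2\xi>2+q\xi$, which is again impossible. Hence $\xi=0$, and the reduction of $y'$ is a $\tau$-invariant polynomial $a\in\FF_q[t]$. The solution $y'-ay$ has norm less than $1$, so it is zero. Thus $\Lambda=\FF_q[t]\lambda$, and $E$ is not uniformizable.

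The space $\mot(t)$ is simple. To see this, give $\sum_{i=0}^4p_i\tau^i\kappa_1$ the weight $\max(\deg p_i+2i/5)$. By \eqref{eq:example2}, $\tau^5\kappa_1$ has weight $2$, so $\tau$ raises every weight by $2/5$. For $m\ne0$, the weights of $m,\dots,\tau^4m$ are therefore distinct modulo $\ZZ$, and these elements are linearly independent. In particular $E_\Lambda=E$, and the conditions of Theorem \ref{thm:range} fail.

More is true: \emph{no non-zero coordinate of $\lambda$ lies in the $\Kb$-algebra generated by the entries of all $\Psi(\theta)^{\pm1}$.} Indeed, let $V_\lambda\cong\mot(t)$ be spanned by the twists of $y$. The coordinates of $\lambda$ lie in $\val(V)$ for $V=V_\lambda+\hd1V_\lambda$. As $\hd1$ induces a linear $\tau$-equivariant surjection $V_\lambda\to V/V_\lambda$, all composition factors of $V$ are isomorphic to $\mot(t)$. By Lemma \ref{lem:rat}, they are not rigid analytically trivial. So $V$ has zero intersection with the $\Kb(t)$-algebra generated by the entries of all $\Psi^{\pm1}$, and Corollary \ref{cor:val} applies.
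\end{exmp}

\begin{exmp}[neither abelian nor uniformizable]\label{ex:neither}
Let $c=0$. Then $E$ has rank $2$. Its $t$-torsion has $q$ elements and its $(t-1)$-torsion has $q^2$ elements, so $E$ is neither abelian nor uniformizable. The vector $\psi=(\tau y,\tau^2y)^{\rm tr}$ satisfies the hypotheses of Theorem \ref{thm:lifting} with
\[ \Phi=\begin{pmatrix}\theta^2(t-\theta)^{-2}&t(t-\theta)^{-2}\\1&0\end{pmatrix},\qquad\det\Phi(0)=0. \]
We show that \emph{$(\tau y)(\theta)$ and $(\tau^2y)(\theta)$ are algebraically independent over $\Kb$.}

Give $p_0\kappa_1+p_1\tau\kappa_1$ the weight $\max(\deg p_0,\deg p_1+1/2)$. As before, $\tau$ raises weights by $1/2$, and $\mot(t)$ is simple. So $\tau(y)/y\notin\Kb(t)$.

A meromorphic function which is algebraic over $\Kb(t)$ lies in $\Kb(t)$. Indeed, a polynomial multiple of it is integral over $\Kb[t]$, hence entire of polynomial growth, hence a polynomial, and it takes algebraic values on $\Kb$. So there is no homogeneous relation between $y$ and $\tau(y)$.

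Let $V_a$ be spanned by the monomials of degree $a$ in $y$ and $\tau(y)$. The elements of weight at most $0$ form a lattice in $\mot(t)$ over the local ring at $t=\infty$, and $t^{-1}\tau^2$ maps it onto itself. So $t^{-a}\tau^2$ maps a lattice onto itself in every subquotient $W$ of $V_a$, and the determinant of $\tau$ on $W$ has degree $a\dim(W)/2$. Hence the sum of the $V_a$ is direct. Thus $y$ and $\tau(y)$ are algebraically independent over $\Kb(t)$, and Theorem \ref{thm:lifting} gives the claim.

On the other hand, $T_t(E)$ has rank $1$, so $\dim X_0\le1$ for $\pp=t$ and $u_1=\lambda$. The restriction to good primes in Theorem \ref{thm:orbit} is therefore necessary.
\end{exmp}

\end{document}
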